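\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}

\title{Reachability Diameter: A Short Proof of the Cube-Root Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reachability diameter of a digraph is its largest finite distance. Tierno and Yang \cite{TY} recently showed that in unweighted digraphs it can be approximated within $n^{1/3+o(1)}$, with high probability, in $\widetilde O(m+n)$ time. Their algorithm adds a search procedure of Cohen to the recursive partitioning of Jambulapati, Liu, and Sidford, and their analysis imports several bounds on that recursion.

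We give a short, self-contained proof of this theorem. The added procedure is unnecessary: it suffices to record the depths of the searches that the partitioning already runs. A single sampling lemma bounds the running time and, through a linear recurrence, the number of pieces into which a shortest path is cut. No concentration inequality is needed.
\end{abstract}

\section{Introduction}

The reachability diameter $D$ of a digraph is the largest distance from a vertex to a vertex that it can reach. Unlike the classical diameter, it stays finite when the graph is not strongly connected, and it is the quantity that shortcut sets are designed to reduce. For an unweighted digraph with $n$ vertices and $m$ edges, a \emph{$\rho$-approximation} is a number $\widehat D$ with $D/\rho\le\widehat D\le D$.

Bals, Blikstad, Dadush, Nazari, and Schmidt \cite{Bals} obtained $\rho=n^{1/2+o(1)}$ in near-linear time, and Tierno and Yang \cite{TY} improved this to $n^{1/3+o(1)}$. That improvement, their Theorem~1, is our subject. Their conditional lower bound is a separate result, which we neither use nor reprove.

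\paragraph{The $n^{1/2}$ bound.}
Both algorithms rest on the shortcut construction of Jambulapati, Liu, and Sidford (JLS) \cite{JLS}, which refines that of Fineman \cite{Fineman}. It samples \emph{pivots} at geometrically increasing rates, searches forwards and backwards from them, and separates vertices that the searches tell apart. By the end, a fixed path has been cut into $n^{1/2+o(1)}$ pieces in expectation, and each piece can be bypassed through a pivot. Bals et al.\ observed that if the path is a shortest path, the searches from that pivot reveal half the length of the piece.

\paragraph{The $n^{1/3}$ bound.}
Tierno and Yang stop following a piece as soon as at most $D$ vertices reach it or are reached from it. A potential-function analysis of Ashvinkumar, Bernstein, Probst Gutenberg, and Saranurak \cite{ABPS}, itself based on lemmas of \cite{JLS}, shows that only about $\sqrt{n/D}$ pieces then arise. To measure these pieces, they run in every recursive call a procedure \textsc{Sweep} adapted from Cohen \cite{Cohen}. The resulting ratio is about $\min\{D,\sqrt{n/D}\}\le n^{1/3}$.

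\begin{problem}
Do the pivot searches alone give the ratio $n^{1/3+o(1)}$, and is there a short proof from first principles?
\end{problem}

The answer to both questions is yes.

\begin{theorem}[Theorem 1 of \cite{TY}, with explicit bounds]\label{thm:main}
Fix $c>0$. There is a randomized algorithm that, on every unweighted digraph, runs in worst-case time $O((m+n)\log^3 n)$ and returns a number $\widehat D\le D$ such that, with probability at least $1-n^{-c}$,
\[
  \widehat D\ \ge\ D\big/n^{1/3+O(1/\log\log n)}.
\]
\end{theorem}

Two changes shorten the proof (Table~\ref{tab:compare}). First, we stop the analysis at a fixed sampling \emph{rate}, about $1/D$. At that rate a pivot lands on a long piece of the path with constant probability, and this pivot does the job of \textsc{Sweep}. Second, we bound the progress made at rate $p$ by $2/p$ per piece, however large the piece's surroundings were. The expected number of pieces then obeys a Fibonacci-type recurrence, and the same bound applied to a single vertex gives the running time. The subproblem tree, its fan-out bound, the division into small and large nodes, and the square-root potential all disappear.

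\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|}
\hline
& \textbf{Tierno and Yang} & \textbf{This paper}\\
\hline
Running time & \cite[Prop.~4.1]{ABPS} & Lemma~\ref{lem:sample}\\
Counting pieces & \cite[Lemma~4.5, Obs.~4.6]{ABPS}, via \cite{JLS} & Lemma~\ref{lem:sample} and a recurrence\\
Measuring a piece & pivot searches and \textsc{Sweep} \cite{Cohen} & pivot searches\\
\hline
\end{tabular}
\caption{The ingredients of the two proofs. Everything in the last column is proved below.}
\label{tab:compare}
\end{table}

\paragraph{Ideas taken from earlier work.}
Up to sampling rates and implementation, our algorithm is that of Bals et al., and Lemma~\ref{lem:distance} and Observation~\ref{obs:bridge} are essentially theirs. Deleting edges between batches of searches, in place of recursing, is familiar from the strong-components algorithm of Blelloch, Gu, Shun, and Sun \cite{BGSS}. The pairwise comparison of ancestors in Lemma~\ref{lem:sample} goes back to Fineman and JLS, and the count that follows it is the standard sampling-lemma argument; see G\"artner and Welzl \cite{GW}. Lemma~\ref{lem:pieces} is a fixed-round counterpart of the trade-off in \cite{ABPS}. The plan of stopping at about $\sqrt{n/D}$ pieces and discarding the short ones is due to Tierno and Yang.

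\subsection{AI Disclosure}
The proof and the text of this paper were produced by Claude, an AI model.

\section{Technical Overview}

\subsection{Preliminaries}
The input is $G$, and $H$ denotes a subgraph of $G$. We ignore loops. Distance in $H$ is written $d_H$, and $u\leadsto_H v$ means that $d_H(u,v)$ is finite; in particular $u\leadsto_H u$. The \emph{depth} of a BFS is the largest distance it finds.

For a set $Q$ of vertices of $H$, let $R_H^-(Q)$ consist of the vertices that reach some member of $Q$ in $H$, and let $R_H^+(Q)$ consist of those reached from some member of $Q$. The \emph{weight} of $Q$ is
\[
  w_H(Q)=|R^-_H(Q)|+|R^+_H(Q)|.
\]
A path may have just one vertex, and we identify it with its vertex set in this notation. A \emph{bridge} of a path $Q$ in $H$ is a vertex of $R_H^-(Q)\cap R_H^+(Q)$. Every vertex of $Q$ is a bridge of $Q$.

\subsection{Upper Bound}

\paragraph{One round of partitioning.}
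A \emph{round at rate $p$} turns $H$ into a subgraph $H'$ as follows.
\begin{itemize}
\item \textbf{Sampling:} Each vertex of $H$ becomes a pivot independently with probability $p$.
\item \textbf{Search:} From each pivot, run a forward and a backward BFS in $H$.
\item \textbf{Labelling:} Give each vertex $v$ the integer label
\[
  \varphi(v)=\#\{\text{pivots } s: s\leadsto_H v\}-\#\{\text{pivots } s: v\leadsto_H s\}.
\]
\item \textbf{Deletion:} Delete each edge whose ends have different labels, and each vertex found by both searches of one pivot.
\end{itemize}
Call two vertices \emph{alike} if, in $H$, they reach the same pivots and are reached by the same pivots. Along a path of $H$, the first set in the definition of $\varphi$ can only grow and the second can only shrink. Hence
\begin{equation}\label{eq:monotone}
  u\leadsto_H v\quad\Longrightarrow\quad\varphi(u)\le\varphi(v),\ \text{ with equality only if $u$ and $v$ are alike.}
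\end{equation}
A path $Q$ in $H$ is \emph{bridged} in the round if some pivot is a bridge of $Q$. If $Q$ is not bridged, then none of its vertices is deleted, although some of its edges may be.

\paragraph{What the searches measure.}
Deletions can destroy reachability, but they never lengthen a distance that stays finite.

\begin{lemma}\label{lem:distance}
If $u\leadsto_{H'}v$, then $u$ and $v$ are alike and $d_{H'}(u,v)=d_H(u,v)$.
\end{lemma}
\begin{proof}
Labels are constant along paths of $H'$, so $\varphi(u)=\varphi(v)$. By \eqref{eq:monotone}, every vertex on a shortest $u$-to-$v$ path in $H$ has this label and is alike to $u$. Since $u$ was not deleted, the whole path survives.
\end{proof}

\begin{observation}\label{obs:bridge}
Let $Q$ be a shortest path of $G$ that lies in $H$. If $Q$ is bridged in a round whose searches have depth at most $h$, then $Q$ has at most $2h+1$ vertices.
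\end{observation}
\begin{proof}
If $Q$ runs from $x$ to $y$ and the pivot $s$ is a bridge, then $x\leadsto_H s\leadsto_H y$. Thus $d_G(x,y)\le d_H(x,s)+d_H(s,y)\le 2h$.
\end{proof}

\paragraph{Controlling the weight.}
The next lemma is the core of the proof. Its bound depends only on the rate.

\begin{lemma}\label{lem:sample}
Fix a path $Q$ in $H$ and run a round at rate $p$. Let $X=0$ if $Q$ is bridged, and $X=w_{H'}(Q)$ otherwise. Then $\E[X]\le 2/p$.
\end{lemma}
\begin{proof}
Reversing all edges exchanges $R^-$ and $R^+$ and changes no deletion. So it suffices to show that $R^-_{H'}(Q)$ contributes at most $1/p$. Write $\leadsto$ for $\leadsto_H$, and let $A=R_H^-(Q)$. For $u\in A$, let $f(u)$ be the position on $Q$ of the first vertex that $u$ reaches. For distinct $s,u\in A$, say that $s$ \emph{excludes} $u$ if
\[
  \text{(i) }\ u\leadsto s,\qquad\text{or}\qquad\text{(ii) }\ f(s)\le f(u)\ \text{ and }\ s\not\leadsto u.
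\]
Of any two vertices of $A$, one excludes the other. Indeed, name them so that $f(s)\le f(u)$. If $s\leadsto u$, then $u$ excludes $s$ by (i), and otherwise $s$ excludes $u$ by (ii).

Call $u\in A$ \emph{free} if no pivot in $A\setminus\{u\}$ excludes it. By the previous paragraph, at most one pivot is free. Whether $u$ is free is independent of whether $u$ is a pivot, so
\[
  p\cdot\E[\text{number of free vertices}]=\E[\text{number of free pivots}]\le 1.
\]

It remains to check that if $Q$ is not bridged, then every $u\in R^-_{H'}(Q)$ is free. Such a $u$ lies in $A$ and reaches some $q\in Q$ in $H'$, so $u$ and $q$ are alike by Lemma~\ref{lem:distance}. Let $s\in A\setminus\{u\}$ be a pivot. If $u\leadsto s$, then $q\leadsto s$, and $s$ would be a bridge. So (i) fails. If $f(s)\le f(u)$, then $s\leadsto q$, and therefore $s\leadsto u$. So (ii) fails too.
\end{proof}

\paragraph{Sampling the path itself.}
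We run rounds at rates $1/n,\ k/n,\ k^2/n,\dots$ and follow the pieces of a shortest path of length $D$. By Lemma~\ref{lem:sample}, the fragments of one piece together suffer at most $2k$ cuts in the next round, in expectation. The number of pieces therefore grows by a factor $O(k)$ every \emph{two} rounds, and at rate $p$ it is about $\sqrt{np}$. Taking $p=1$ gives the square-root bound. We take $p\approx1/D$, which is already enough to put a pivot on the path.

\section{Upper Bound}

\subsection{Algorithm}
If $G$ has no edge, we return $0$. Assume from now on that $1\le D<n$, and set
\[
  k=\lceil\log_2 n\rceil+3,\qquad L=\lceil\log_k n\rceil=O(\log n/\log\log n),\qquad p_r=\min\{1,k^r/n\}.
\]

\begin{algorithm}[ht]
\caption{\textsc{Estimate}$(G)$.}\label{alg:main}
\textbf{Procedure:} \textsc{Trial}$(G)$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Let $G_0=G$. For $r=0,\dots,L$, run a round at rate $p_r$ on $G_r$ and call the result $G_{r+1}$.
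\item Return $h$, the maximum of $1$ and the depths of all searches.
\end{enumerate}
\textbf{Procedure:} \textsc{Estimate}$(G)$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Run $\lceil12c\ln n\rceil$ independent trials, abandoning any trial that takes more than $12T$ steps. Here $T=O((m+n)\log^2n)$ is the bound on the expected time of a trial derived below.
\item Return $\widehat D$, the maximum of $1$ and the values returned by the trials.
\end{enumerate}
\end{algorithm}

\paragraph{Running time.}
Labels and deleted vertices can be recorded during the searches. A round thus costs $O(m+n)$, plus $O(1+\deg v)$ for each visit of a search to a vertex $v$. Given $G_r$, the expected number of visits to $v$ in round $r$ is $p_r\,w_{G_r}(\{v\})$, where deleted vertices have weight $0$. For $r=0$ this is at most $2$. For $r\ge1$, apply Lemma~\ref{lem:sample} in round $r-1$ to the one-vertex path $v$, which is bridged exactly when $v$ is deleted. It bounds the expected number of visits by $2p_r/p_{r-1}\le2k$.

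A full trial therefore takes expected time at most $T=O(kL(m+n))=O((m+n)\log^2n)$. Because of the cutoff, Algorithm~\ref{alg:main} always takes $O((m+n)\log^3n)$ time.

\subsection{Correctness}
Fix a shortest path $P$ of $G$ with $D$ edges, and consider one trial without the cutoff. For the analysis, we maintain a partition of the vertices of $P$ into subpaths called \emph{pieces}, each either \emph{active} or \emph{finished}. At the start of round $r$, every active piece is a path in $G_r$.

Initially $P$ is a single active piece. If an active piece is bridged in a round, it becomes finished and never changes again. Otherwise all its vertices survive the round, and we cut it at its deleted edges into active pieces.

\begin{lemma}\label{lem:pieces}
For $0\le r\le L$, the expected number $N_r$ of pieces, active or finished, at the start of round $r$ is at most $(2\sqrt k)^r$.
\end{lemma}
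\begin{proof}
Let $W_r$ be the expected total weight in $G_r$ of the pieces that are active at the start of round $r$. We claim that
\begin{equation}\label{eq:recurrence}
  N_{r+1}\le N_r+p_rW_r,\qquad\qquad W_{r+1}\le 2N_r/p_r.
\end{equation}
Condition on all rounds before round $r$, and let $Q$ be an active piece, running from $x$ to $y$.

By \eqref{eq:monotone}, the label never drops along $Q$, and it rises at every cut. So the number of cuts is at most $\varphi(y)-\varphi(x)$. This is at most the number of pivots that reach $y$ plus the number that $x$ reaches, whose expectation is $p_r\,w_{G_r}(Q)$. Summing over $Q$ gives the first inequality.

If $Q$ is not bridged, its new pieces have distinct labels. Labels are constant along paths of $G_{r+1}$, so the sets $R^-_{G_{r+1}}$ of these pieces are disjoint, and so are their sets $R^+_{G_{r+1}}$. Their weights therefore add up to $w_{G_{r+1}}(Q)$. If $Q$ is bridged, it leaves no active piece. By Lemma~\ref{lem:sample}, $Q$ contributes at most $2/p_r$ in expectation, which gives the second inequality.

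Since $p_{r+1}\le kp_r$, the two inequalities in \eqref{eq:recurrence} combine to
\[
  N_{r+2}\le N_{r+1}+2kN_r.
\]
Also $N_0=1$ and $N_1\le1+p_0\cdot2n=3$. As $k\ge4$, the number $\lambda=2\sqrt k$ satisfies $\lambda\ge3$ and $\lambda+2k\le\lambda^2$. Induction gives $N_r\le\lambda^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:distance} and induction, every finite distance in every $G_r$ equals the corresponding distance in $G$. Hence $\widehat D\le D$ always.

Let $r$ be the least integer with $k^r\ge n/D$. Then $1\le r\le L$, $p_r\ge1/D$, and $k^r<kn/D$. Lemma~\ref{lem:pieces} gives
\[
  N_r\le M:=2^L\sqrt{kn/D}.
\]
By Markov's inequality, with probability at least $1/2$ there are at most $2M$ pieces at the start of round $r$. Condition on any such outcome of the earlier rounds. Call a piece \emph{long} if it has more than $D/(4M)$ vertices. The other pieces cover at most $D/2$ vertices, so the long ones cover more than $D/2$.

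Either some long piece is already finished, or all of them are active and lie in $G_r$. In the second case, round $r$ puts a pivot on one of them with probability at least
\[
  1-(1-p_r)^{D/2}\ge1-e^{-1/2},
\]
and that piece is then bridged. Overall, the trial finishes a long piece with probability at least $(1-e^{-1/2})/2>1/6$.

When this happens, Observation~\ref{obs:bridge} shows that the returned value $h\ge1$ satisfies $D/(4M)<2h+1\le3h$. So $D/h\le12M$, and trivially $D/h\le D$. Therefore
\begin{equation}\label{eq:ratio}
  (D/h)^3\ \le\ (12M)^2\,D\ =\ 144\cdot4^L\,k\,n\ =\ n^{1+O(1/\log\log n)}.
\end{equation}

By Markov's inequality again, a trial is abandoned with probability at most $1/12$. Each trial thus returns a value satisfying \eqref{eq:ratio} with probability at least $1/6-1/12=1/12$. All $\lceil12c\ln n\rceil$ trials fail with probability at most $n^{-c}$.
\end{proof}

\end{document}
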